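\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EXP}{\mathbb E}
\newcommand{\PROB}{\mathbb P}
\newcommand{\bL}{\mathbf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\err}{\operatorname{err}}
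\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The velocity spectrum in stochastic dispersion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the points which move ballistically under a periodic
incompressible stochastic flow in $\R^N$. Dolgopyat, Kaloshin and
Koralov proved that they form a set of full Hausdorff dimension. Under
the same nondegeneracy assumptions we find the entire spectrum of
velocities. Almost surely, for all $v$ at once, the set of points with
asymptotic velocity $v$ has dimension $N-\sigma(v)$, where $\sigma(v)$
is the first zero of a nonrandom pressure function; the set is empty if
there is no zero. In the plane the velocities which occur are exactly
the points of the limit shape. Near the mean drift $\sigma$ is
asymptotic to an explicit quadratic form.
\end{abstract}

\maketitle

\section{Introduction.}

For a conformal uniformly hyperbolic system, the dimension of the set of
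orbits with a prescribed time average can be read off from a pressure
function. This is among the most complete achievements of thermodynamic
formalism (see \cite{P,BSS}, and \cite{GJK} for rates of escape). The
flows used to model transport in a fluid need not be conformal or
uniformly hyperbolic. We show in this paper that randomness can replace
both properties.

Let $N\ge2$. We consider a passive tracer moving according to
\begin{equation}\label{SF}
dx_t=X_0(x_t)\,dt+\sum_{k=1}^d X_k(x_t)\circ d\theta_k(t),
\qquad x_0=x\in\R^N,
\end{equation}
where $\theta$ is a standard Brownian motion in $\R^d$ and the fields
$X_k$ are $C^\infty$, $\Z^N$-periodic and divergence free. We write
$\varphi_t(x)=x_t$ for the flow, on $\R^N$ or on $\T^N$, and
$\Delta_t(x)=x_t-x$ for the displacement. Throughout we assume the
hypoellipticity conditions (A)--(C) of Section \ref{ScAsm}. They imply
that the top Lyapunov exponent $\lambda_1$ is positive. Put
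$\bar X_k=\int_{\T^N}X_k\,dx$, and let $\bar v=\bar X_0$ be the mean
drift.

Suppose for a moment that all $\bar X_k$ vanish. Then the bulk of the
tracer spreads diffusively \cite{DKK1}, but its front advances linearly
\cite{CSS1,CSS2,SS}. In the plane, under an additional condition on the
stream functions, the region swept by an open set has a convex limit
shape $\mathbb B$ \cite{DKK2}. The size of the set
$$
\bL_\theta=\Big\{x:\ \liminf_{t\to\infty}|x_t|/t>0\Big\}
$$
of ballistic points was found by Dolgopyat, Kaloshin and Koralov.

\begin{known}[\cite{DKK3}]
If $\bar X_0=\dots=\bar X_d=0$, then almost surely $\bL_\theta$ is dense
and its Hausdorff dimension $\HD(\bL_\theta)$ equals $N$.
\end{known}

This leaves open which velocities occur, and how many points have a
given velocity. We answer both questions, with no assumption on the
means $\bar X_k$. Let
$$
\bL_\theta(v)=\Big\{x:\ \lim_{t\to\infty}x_t/t=v\Big\},\qquad v\in\R^N.
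$$
For $A\in SL_N(\R)$ with singular values $\alpha_1\ge\dots\ge\alpha_N$
put
$$
\omega_s(A)=\alpha_1\cdots\alpha_{k-1}\,\alpha_k^{s-k+1},
\qquad k-1\le s\le k,\quad k=1,\dots,N.
$$
In particular $\omega_s(A)=\|A\|^s$ for $s\le1$. Define
\begin{gather*}
\Gamma_T(v,\eps)=\{x\in\T^N:\ |\Delta_t(x)-tv|\le\eps T
\text{ for all }t\le T\},\\
Z_T(v,s,\eps)=\int_{\Gamma_T(v,\eps)}\omega_s(D\varphi_T(x))\,dx,
\end{gather*}
and introduce the {\it pressure}
$$
p(v,s)=\lim_{\eps\to0}\ \limsup_{T\to\infty}\ \frac1T\,
\EXP\ln\max\big(Z_T(v,s,\eps),e^{-T}\big).
$$
The truncation is there because $\Gamma_T$ may be empty. The pressure is
continuous in $s$, and $p(v,0)\le0$. Let $\sigma(v)$ be the smallest
zero of $p(v,\cdot)$ in $[0,N]$, with $\sigma(v)=\infty$ if there is
none, and let $\cV=\{v:\sigma(v)<\infty\}$.

\begin{theorem}[{\bf Main Result}]\label{ThMain}
For almost every realization of the Brownian motion the following holds
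for all $v\in\R^N$. If $v\notin\cV$, then $\bL_\theta(v)$ is empty. If
$v\in\cV$, then for every nonempty open set $\Omega\subset\R^N$
$$
\HD\big(\bL_\theta(v)\cap\Omega\big)=N-\sigma(v)\ge1 .
$$
\end{theorem}

The next theorem describes the set of velocities.

\begin{theorem}\label{ThShape}
{\rm(a)} For $0<s\le N-1$ the set $\cV_s=\{v:\sigma(v)\le s\}$ is a
union of at most $\lceil s\rceil$ compact convex sets, and
$\cV=\cV_{N-1}$.

{\rm(b)} For every nonempty bounded open set $\Omega$, almost surely
$t^{-1}\conv\varphi_t(\Omega)\to\conv\cV$ in the Hausdorff metric.

{\rm(c)} If $N=2$, then $\cV$ is convex. Under the assumptions of
\cite{DKK2} it is the limit shape $\mathbb B$.
\end{theorem}

Near the mean drift the answer is explicit. Let
$$
\Sigma=\lim_{t\to\infty}\frac1t\operatorname{Cov}
\Big(x_t-\sum_{k=1}^d\bar X_k\theta_k(t)\Big)
$$
be the effective diffusivity. It is positive definite, see
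Section \ref{ScSlow}.

\begin{theorem}\label{ThSlow}
{\rm(a)} The set $\cV$ is a neighborhood of $\bar v$, the function
$\sigma$ vanishes only at $\bar v$, and
$$
\sigma(v)=(1+o(1))\,
\frac{\Sigma^{-1}(v-\bar v)\cdot(v-\bar v)}{2\lambda_1}
\qquad\text{as }v\to\bar v.
$$
{\rm(b)} If $\bar v=0$, then almost surely, as $a\to0$,
$$
\HD\Big\{x:\ \liminf_{t\to\infty}\frac{|x_t|}t\ge a\Big\}
=N-(1+o(1))\,\frac{a^2}{2\lambda_1\|\Sigma\|},
$$
and the same is true with $\limsup$ in place of $\liminf$.
\end{theorem}

The theorem of \cite{DKK3} follows on letting $v\to0$ in Theorems
\ref{ThMain} and \ref{ThSlow}. We also see that, for $\bar v=0$, the set
$\bL_\theta$ is a countable union of sets of dimension less than $N$.

\begin{remark}
We do not know whether $\cV$ is always convex for $N\ge3$, or whether
$\sigma$ is continuous on $\cV$. We do not study the intersection of
$\bL_\theta(v)$ with a prescribed curve; for $\bL_\theta$ in the plane
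this is done in \cite{DKK3}.
\end{remark}

Our method differs from that of \cite{DKK3}, which rests on hyperbolic
times along curves. The function $\omega_s$ and the covering of
ellipsoids by balls come from Douady and Oesterl\'e \cite{DO} and
Falconer \cite{F}. That randomness can make the resulting bound sharp is
known for self-affine sets \cite{F,JPS} and for sample measures of
random diffeomorphisms \cite{LY}. Lasota--Yorke inequalities in negative
Sobolev spaces for random diffeomorphisms are due to Bedrossian, Flynn
and Punshon-Smith \cite{BFP} and to DeWitt and Dolgopyat \cite{DD}; see
also \cite{BO}. In particular, our Lemma \ref{LmMix} for small $s$ is
essentially contained in \cite{BFP}. We need a weighted inequality for
all $s\le N-1$, with the correct exponential rate, and we prove it
directly. The covering argument in Section \ref{ScSlow} is close to
those in \cite{S}.

\section{Nondegeneracy assumptions.}\label{ScAsm}

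We use the hypoellipticity assumptions of \cite{DKK3}.

(A) The Lie algebra generated by $X_1,\dots,X_d$ spans the tangent space
at every point of $\T^N$.

(B) The same holds for the fields $(X_k(x),X_k(y))$, $1\le k\le d$, on
the complement of the diagonal in $\T^N\times\T^N$.

(C) The same holds for the fields induced by $X_1,\dots,X_d$ on the unit
tangent bundle $\T^N\times S^{N-1}$.

Fix $r=3N+3$. For a diffeomorphism $f$ of $\R^N$ commuting with integer
translations let
$B(f)=2+\max_{1\le j\le r}\sup(|D^jf|+|D^jf^{-1}|)$, and put
$$
B_T=\sup_{t\le T}B(\varphi_t),\qquad
\Phi_T=\sup_{t\le T}\max_x|\Delta_t(x)|.
$$
The letters $C,c$ denote positive constants which may change from line
to line. They may depend on the vector fields and on the fixed $s$ and
$v$. We shall use four known facts.

(F1) {\it Moments.} For every $m>0$ we have
$\EXP B_T^m\le e^{C(m)(T+1)}$ and $\EXP e^{m\Phi_1}<\infty$. For $T=1$
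the first bound follows from \cite[Chapter 4]{Ku}, and the chain rule
and independence extend it to all $T$. The second holds because
$\sup_{t\le1}|\Delta_t(x)|$ is $B_1$-Lipschitz in $x$ and has Gaussian
tails for each $x$. Consequently $\EXP(\ln^2B_T+\Phi_T^2)\le CT^2$ for
$T\ge1$, and there is $C_1$ such that $\PROB\{B_T\le e^{C_1T}\}\to1$. By
the law of large numbers, almost surely
\begin{equation}\label{Lip}
\max_x|x_t-x_{t'}|\le C|t-t'|+o(T)\quad\text{uniformly in }t,t'\le T.
\end{equation}

(F2) {\it Smoothing.} The map $\varphi_t^{-1}$ has the law of the time
$t$ map of \eqref{SF} with every $X_k$ replaced by $-X_k$ \cite{Ku}.
That equation also satisfies (A)--(C). By H\"ormander's theorem
\cite{H}, the points $\varphi_1^{\pm1}(x)\in\T^N$ have densities bounded
uniformly in $x$, and the one point motion on $\T^N$ is exponentially
mixing. Moreover, for each $\kappa\in\R$ there is a $C^\infty$ function
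$\pi_\kappa$ on $(\T^N\times S^{N-1})^2$ such that, with
$G=\varphi_1^{-1}$,
\begin{equation}\label{Kernel}
\EXP\Big[|DG(y)e|^\kappa\,g\Big(Gy,\frac{DG(y)e}{|DG(y)e|}\Big)\Big]
=\int\pi_\kappa(y,e;y',e')\,g(y',e')\,dy'de'.
\end{equation}
Indeed, the left side is given by a semigroup with generator
$\frac12\sum_{k\ge1}(\tilde X_k+c_k)^2-(\tilde X_0+c_0)$, where
$\tilde X_k$ are the induced fields and $c_k$ are smooth functions, so
H\"ormander's theorem applies by (C).

(F3) {\it Two point motion.} If $x\ne y$ in $\T^N$, the law of
$(x_t,y_t)$ converges to Lebesgue measure on $\T^N\times\T^N$
\cite{BS,DKK1}.

(F4) {\it Expansion.} We have $\lambda_1>0$ (\cite{Bx}, see
\cite[Section 2]{DKK3}), and by \cite{BS}, as $\tau\to0$ from either
side,
$$
\lambda(\tau):=\limsup_{T\to\infty}\frac1T\ln\sup_x
\EXP\|D\varphi_T(x)\|^\tau\le\lambda_1\tau+o(|\tau|).
$$

We often split $[0,T]$ into $J$ {\it long} intervals, each followed by a
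{\it short} interval of length one. Unless stated otherwise the long
intervals have equal length $n$, so that $T=J(n+1)$. Let $f_j$ and $R_j$
be the flow maps over the $j$-th long and short intervals, and let $x^j$
be the position of $x$ at the beginning of the $j$-th long interval. Let
$\cG$ be generated by the increments of $\theta$ within the long
intervals. By (F2), for $\cG$-measurable functions $w_j\ge0$ on $\T^N$,
\begin{equation}\label{Avg}
\EXP\Big[\int\prod_{j=1}^Jw_j(x^j)\,dx\ \Big|\ \cG\Big]
\le C^J\prod_{j=1}^J\int w_j\,dx .
\end{equation}

\section{Idea of the proof.}

\subsection{A model example.}
Let a point $x\in[0,1]$ make at time $n$ a step $+1$ or $-1$ according
to its $n$-th binary digit. The points whose average step up to time $T$
is close to $v$ occupy a total length of about $e^{-I_0(v)T}$, where
$$
I_0(v)=\tfrac{1+v}2\ln(1+v)+\tfrac{1-v}2\ln(1-v)=\tfrac12v^2+\dots
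$$
They form intervals of length $2^{-T}$. The sum of the $(1-s)$-th powers
of these lengths is about $2^{sT}e^{-I_0(v)T}$. This is the integral,
over the same set, of the $s$-th power of the derivative of the iterated
doubling map. Thus the pressure is $s\ln2-I_0(v)$, and $1-\sigma(v)$ is
the classical Besicovitch--Eggleston dimension $1-I_0(v)/\ln2$.

\subsection{Difficulties in the case of the flow.}
Three features of the example are lost.

1. {\it Bounded distortion.} Within one long interval we work at scales
below $e^{-Cn}$, where the flow is almost linear. Passing to these
scales costs a factor $e^{Cn}$, but the cost is paid only once for all
$J$ intervals. It is negligible if we take $J$ large and then let
$n\to\infty$. This is why $\Gamma_T$ constrains the whole trajectory:
such a constraint is inherited by the long intervals.

2. {\it Conformality.} The preimage of a small ball is an ellipsoid, and
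different ellipsoids might line up. The short intervals randomize both
position and direction. After averaging over them, the covering estimate
and the energy estimate involve the same function $\omega_s$.

3. {\it Free concatenation.} The points with good behavior on one time
interval form an exponentially thin set, which might miss the good set
of the next interval. We carry a density on each set and measure it in
$H^{-s/2}$. When $p(v,s)\ge0$ the resulting operators have
subexponential norm. A comparatively short period of mixing then makes
consecutive densities almost independent.

Section \ref{ScUp} contains the upper bound on the dimension. The
Sobolev estimates are proved in Section \ref{ScLY}. We construct the
densities in Section \ref{ScDens} and the limit measures in
Section \ref{ScMes}. The theorems are proved in Sections \ref{ScMain}
and \ref{ScSlow}. Three auxiliary lemmas are placed in the Appendix.

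\section{The pressure. Upper bound on the dimension.}\label{ScUp}

The function $\omega_s$ is submultiplicative \cite{F}. Its logarithm is
concave in $s$, affine between consecutive integers, and zero at $s=0$
and $s=N$. Hence $1\le\omega_s(A)\le\|A\|^N$, and
$\omega_s(A)\ge\|A\|^{c(s)}$ with $c(s)>0$ if $0<s<N$. By (F1) the
function $p(v,\cdot)$ is Lipschitz, and by H\"older's inequality it is
convex on each $[k-1,k]$. Also
\begin{equation}\label{Ends}
p(v,s)\ge p(v,0)=p(v,N).
\end{equation}
It follows that $\sigma(v)\le N-1$ whenever $\sigma(v)$ is finite.

We drop $v$ and $s$ from the notation when they are fixed, and put
$$
\zeta_T(\eps)=T^{-1}\ln\max(Z_T(\eps),e^{-T}).
$$
These variables increase with $\eps$ and are bounded in $L^2$ for
$T\ge1$. We write $\Gamma^j,Z^j,\zeta^j,B^j$ for the objects
$\Gamma_n,Z_n,\zeta_n,B_n$ of the $j$-th long interval. For $n\ge1$,
\begin{gather}
x\in\Gamma_T(\eps/4J)\ \Longrightarrow\
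x^j\in\Gamma^j(\eps)\ \text{ for all }j,\label{Tube}\\
\omega_s(D\varphi_T(x))\le\beta\prod_j\omega_s(Df_j(x^j)),
\qquad\beta=\prod_jB(R_j)^N.\label{Submult}
\end{gather}
The law of $\beta$ does not depend on $n$.

\begin{lemma}\label{LmConc}
For every $\eta>0$ there is $\eps>0$ such that
$\EXP(\zeta_T(\eps)-p(v,s))^+\le\eta$ for all large $T$.
\end{lemma}

\begin{proof}
Write $p=p(v,s)$ and choose $\eps$ with
$\limsup_n\EXP\zeta_n(\eps)\le p+\eta/2$. Fix $J$. By
\eqref{Avg}, \eqref{Tube} and \eqref{Submult},
$Z_T(\eps/4J)\le\beta\xi\prod_jZ^j(\eps)$, where $\EXP\xi\le C^J$. Hence
$$
\zeta_T(\eps/4J)\le\frac nT\sum_{j=1}^J\zeta^j(\eps)
+\frac{\ln^+(\beta\xi)}T .
$$
The last term tends to zero in $L^1$. The $\zeta^j$ are independent and
have bounded variance, so
$\limsup_T\EXP(\zeta_T(\eps/4J)-p)^+\le\eta/2+CJ^{-1/2}$. Take $J$
large.
\end{proof}

\begin{proposition}\label{PrUp}
Let $0<s\le N$ and $\sigma(v)>s$. Then there is $\eps_0>0$ such that
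almost surely the set
$$
\bL_\theta(v,\eps_0)=\Big\{x:\ \limsup_{t\to\infty}|x_t/t-v|<\eps_0\Big\}
$$
has zero Hausdorff measure $\cH^{N-s}$. If $s=N$, this set is almost
surely empty, and $\liminf_T\PROB\{\Gamma_T(v,\eps_0)=\emptyset\}>0$.
\end{proposition}

\begin{proof}
Let $\bar\omega_s$ be the maximum of $\omega_{s'}$ over
$s'\in\{0,1,\dots,\lfloor s\rfloor,s\}$. For each such $s'$ we have
$p(v,s')<0$. By Lemma \ref{LmConc} and (F1) there are $c_0,\eps>0$ such
that, for all large $n$, with probability at least $1/2$
$$
\int_{\Gamma_n(2\eps)}\bar\omega_s(D\varphi_n)\,dx\le e^{-c_0n}
\qquad\text{and}\qquad B_n\le e^{C_1n}.
$$
Call a long interval {\it good} if these inequalities hold for it. Fix
$\ell$ with $\PROB\{B_1\le\ell\}\ge1/2$, and call a short interval good
if $B(R_j)\le\ell$. Put $\delta=e^{-3C_1n}$. For a compact set
$S\subset\T^N$ let $H(S)$ be the infimum of $\sum\rho_i^{N-s}$ over its
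covers by open balls of radii $\rho_i\le\delta$.

Fix the noise on a good long interval $j$, and fix $S$. We claim that
for large $n$ the average over $R_j$ satisfies
\begin{equation}\label{Content}
\EXP\Big[\mathbf 1_{\{B(R_j)\le\ell\}}\,
H\big(\Gamma^j(\eps)\cap(R_j\circ f_j)^{-1}S\big)\Big]
\le Ce^{-c_0n}H(S).
\end{equation}
Consider a ball with center $y$ and radius $\rho\le\delta$. Let
$x=f_j^{-1}R_j^{-1}y$, and let $\alpha_i$ be the singular values of
$Df_j(x)$. Since $(B^j)^2\ell\rho\le1$, Taylor's formula shows that the
preimage of the ball lies in an ellipsoid centered at $x$ with semiaxes
$2\ell\rho/\alpha_i$. If the preimage meets $\Gamma^j(\eps)$, then
$x\in\Gamma^j(2\eps)$.

Let $k=\lceil s\rceil$. If $\alpha_k\ge1$, cover the ellipsoid by
$C\prod_{i>k}(\alpha_k/\alpha_i)$ balls of radius $\rho/\alpha_k$. They
contribute $C\rho^{N-s}\omega_s(Df_j(x))$. If $\alpha_k<1$, cover it by
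balls of radius $\rho$. We need
$C\prod_i\max(1,1/\alpha_i)=C\omega_m(Df_j(x))$ of them, where
$m\le k-1$ is the number of $\alpha_i\ge1$. In both cases the
contribution is at most $C\rho^{N-s}\bar\omega_s(Df_j(x))$. The point
$x$ has a bounded density, by (F2) and preservation of volume. Averaging
over $x$ and summing over a cover of $S$ gives \eqref{Content}.

Now put $S_J=\T^N$ and
$S_{j-1}=\Gamma^j(\eps)\cap(R_j\circ f_j)^{-1}S_j$. The set $S_j$ is
independent of the first $j$ pairs of intervals. Let $E$ be the event
that all $2J$ intervals are good, so that $\PROB(E)\ge4^{-J}$. Fix $J$
with $c_0J\ge3NC_1+3$. Then \eqref{Content} gives, for large $n$,
$$
\EXP[\mathbf 1_EH(S_0)]\le C^Je^{-c_0Jn}\delta^{-N}\le e^{-2n}.
$$
Put $\eps_0=\eps/4J$. By \eqref{Tube}, $\Gamma_T(\eps_0)\subset S_0$,
and so
$$
\PROB\{H(\Gamma_T(\eps_0))\le e^{-n}\}\ge4^{-J}-e^{-n}.
$$
For $s=N$ the quantity $H$ counts balls, which proves the last
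assertion. In general, with positive probability
$H(\Gamma_T(\eps_0))\le e^{-n}$ for infinitely many integers $n$. Every
point of $\bL_\theta(v,\eps_0)$ lies in $\Gamma_T(\eps_0)$ for all large
$T$, so then $\cH^{N-s}(\bL_\theta(v,\eps_0))=0$. This is a tail event,
since $\varphi_t$ is a diffeomorphism taking $\bL_\theta(v,\eps_0)$ to
the same set for the shifted Brownian motion. Kolmogorov's zero--one law
completes the proof.
\end{proof}

\section{Control of high frequencies.}\label{ScLY}

In Sections \ref{ScLY}--\ref{ScMes} we fix $0<s\le N-1$. For real
functions on $\T^N$ put
$$
\|u\|_a^2=\sum_{m\in\Z^N}\langle m\rangle^{2a}|\hat u(m)|^2,
\qquad\|u\|=\|u\|_{-s/2},
$$
where $\langle m\rangle=(1+|m|^2)^{1/2}$. Then
$|\int u|\le\|u\|\le\sup|u|$. By duality and interpolation,
\begin{equation}\label{Crude}
\|wu\|\le C\|w\|_{C^r}\|u\|,\qquad\|u\circ f\|\le B(f)^C\|u\|.
\end{equation}
For a random linear operator $\cL$ let
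$\tn{\cL}=\sup\EXP\|\cL u\|$, the supremum being over nonrandom smooth
$u$ with $\|u\|\le1$. This norm is submultiplicative on independent
operators.

Let $\Pi u$ be the constant function $\int u\,dx$. Given $\Theta\ge1$,
let $P$ be the projection on the Fourier modes $|m|\le\Theta$, and let
$Q=1-P$. We have
\begin{equation}\label{PQ}
\|Qu\|^2_{-(s+1)/2}\le\Theta^{-1}\|u\|^2,\qquad
\sup|Pu|\le C\Theta^N\min(\|u\|,\|u\|_{L^1}).
\end{equation}

\begin{lemma}\label{LmLY}
Let $f$ be a nonrandom volume preserving diffeomorphism commuting with
integer translations, let $w$ be a nonrandom smooth function on $\T^N$,
and let $B\ge\max(B(f),\|w\|_{C^r})$. If $R$ has the law of $\varphi_1$,
then
$$
\EXP\|w\cdot(u\circ R\circ f)\|^2\le
C\ln B\int\frac{w^2\,dx}{\omega_s(Df)}\ \|u\|^2
+B^C\|u\|^2_{-(s+1)/2}.
$$
\end{lemma}

\begin{proof}
Take a smooth even function $\chi\ge0$ supported in the unit ball, with
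$\chi(0)=1$ and $\hat\chi\ge0$. Put $K(z)=\chi(z)|z|^{s-N}$. Its Fourier
transform is a multiple of $\hat\chi*|\xi|^{-s}$, which is comparable to
$\langle\xi\rangle^{-s}$. Hence $\|g\|^2$ is comparable to
\begin{equation}\label{Energy}
\cQ(g)=\int_{\T^N}\int_{\R^N}K(z)\,g(x)g(x+z)\,dz\,dx .
\end{equation}
Let $g=w\cdot(u\circ R\circ f)$ and $G=f^{-1}\circ R^{-1}$. Replace the
two points $x$, $x+z$ by $Gy$, $G(y+z)$, and write $z=\rho e$ with
$|e|=1$. We have $G(y+\rho e)-Gy=\rho\gamma$, where
$\gamma=\int_0^1DG(y+t\rho e)e\,dt$. Thus
\begin{gather*}
\cQ(g)=\iint\rho^{s-N}b(y,e,\rho)\,u(y)u(y+z)\,dz\,dy,\\
b=\chi(\rho\gamma)\,|\gamma|^{s-N}\,w(Gy)\,w(G(y+\rho e)).
\end{gather*}
Put $D=B\cdot B(R)$. The map $R\circ f$ is $D$-Lipschitz, so
$|\gamma|\ge1/D$. Therefore $b$ vanishes for $\rho\ge D$, and its
$C^{r-1}$ norm on $\T^N\times S^{N-1}\times[0,\infty)$ is at most $D^C$.
Write
$$
b(y,e,\rho)=b(y,e,0)\,\chi(\rho e)+\rho\,b_1(y,e,\rho).
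$$
Then $b_1$ vanishes for $\rho\ge D$ and $\|b_1\|_{C^{r-2}}\le D^C$. By
Lemma \ref{LmKer} with $\tau=s+1$, the term with $b_1$ contributes at
most $D^C\|u\|^2_{-(s+1)/2}$. By (F1), $\EXP D^C\le B^{C'}$.

In the other term we take the expectation first. By \eqref{Kernel},
\begin{align*}
\EXP\,b(y,e,0)&=\EXP\big[|DG(y)e|^{s-N}w(Gy)^2\big]\\
&=\iint\pi_{s-N}(y,e;f(x),e')\,|Df(x)^{-1}e'|^{s-N}w(x)^2\,de'dx .
\end{align*}
Derivatives in $(y,e)$ fall only on the smooth kernel $\pi_{s-N}$. By
Lemma \ref{LmSing}, the $C^r$ norm of this function is therefore at most
$C\ln B\int w^2/\omega_s(Df)\,dx$. It remains to apply
Lemma \ref{LmKer} with $\tau=s$.
\end{proof}

\begin{lemma}\label{LmMix}
Let $U_tu=u\circ\varphi_t$. There is $c_*>0$ such that
$\tn{U_t-\Pi}\le Ce^{-c_*t}$ for all $t\ge0$. The same holds for
$u\mapsto u\circ\varphi_t^{-1}$.
\end{lemma}

\begin{proof}
By (F4), $\EXP\int\omega_s(D\varphi_n)^{-2}dx$ decays exponentially in
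$n$. By (F1) and the Cauchy--Schwarz inequality,
$\EXP[\ln B_n\int\omega_s(D\varphi_n)^{-1}dx]\to0$. Let
$U^ju=u\circ R_j\circ f_j$. By Lemma \ref{LmLY} with $w=1$ and by
\eqref{PQ}, we can choose $n$ and then $\Theta$ so that
$\tn{U^jQ}\le1/2$.

For $m\ne0$ and any $m'$, (F3) gives
$$
\EXP\Big|\int e^{2\pi i(m\cdot x_t-m'\cdot x)}dx\Big|^2
\le\iint\big|\EXP e^{2\pi im\cdot(x_t-y_t)}\big|\,dx\,dy\to0 .
$$
Since $U_t$ preserves the $L^2$ norm and $P$ has finite rank, it follows
that $\kappa_l=\tn{U^1\cdots U^l(P-\Pi)}\to0$ as $l\to\infty$. We have
$$
U^1\cdots U^J=U^1Q\cdots U^JQ
+\sum_{l=1}^JU^1\cdots U^lP\,(U^{l+1}Q\cdots U^JQ).
$$
All these operators preserve the space of functions with zero mean, on
which $P=P-\Pi$. Therefore
$$
\tn{U_{J(n+1)}-\Pi}\le2^{-J}+\sum_{l=1}^J\kappa_l2^{l-J}\to0 .
$$
The function $t\mapsto\tn{U_t-\Pi}$ is submultiplicative, and it is
locally bounded by \eqref{Crude}. Hence it decays exponentially. The
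statement for the inverse follows from (F2).
\end{proof}

\section{Construction of the densities.}\label{ScDens}

A {\it density of length $T$} is a random smooth probability density $W$
on $\T^N$ which depends only on the noise on $[0,T]$. By shifting time
we may place it on any interval of length $T$. Put
$$
\cM_Wu=W\cdot(u\circ\varphi_T),\qquad
\err(W,v)=\max_{x\in\supp W}|\Delta_T(x)-Tv|.
$$
We call $W$ a {\it $(v,\eps)$-density} if
$$
\EXP\err(W,v)\le\eps T\qquad\text{and}\qquad\tn{\cM_W}\le e^{\eps T}.
$$
Let $\cA_s$ be the set of $v$ such that for every $\eps>0$ there are
$(v,\eps)$-densities of arbitrarily large length. It is clearly closed,
and it is bounded because $\EXP\Phi_T\le CT$.

\begin{proposition}\label{PrDens}
If $p(v,s)\ge0$, then $v\in\cA_s$.
\end{proposition}

\begin{proof}
Write $p=p(v,s)$ and let $0<\eta<1/10$. The constants $C$ below do not
depend on $\eta$, $\eps$, $J$ or $T$. By Lemma \ref{LmConc} choose
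$\eps\le\eta$ such that $\EXP(\zeta_n(2\eps)-p)^+\le\eta^2$ for all
large $n$. Fix $J\ge1/\eta$ and put $\eps_0=\eps/4J$. By the definition
of $p$ there are arbitrarily large $T$ with
$\EXP\zeta_T(\eps_0)\ge p-\eta^2$. We consider only such $T$. For them
$\EXP(p-\zeta_T(\eps_0))^+\le2\eta^2$, and so
\begin{equation}\label{BigZ}
\PROB\{Z_T(\eps_0)\ge e^{(p-\eta)T}\}\ge1-2\eta .
\end{equation}

{\it The weights.} Put $a_j=\max(e^{pn},Z^j(2\eps))$. Since $p\ge0$, we
have $a_j\ge1$. Let $E_1\in\cG$ be the event that $B^j\le e^{C_1n}$ for
all $j$ and $\prod_ja_j\le e^{(p+\eta)T}$. By Markov's inequality and
(F1), $\PROB(E_1)\ge1-2\eta$ for large $T$.

Suppose that $E_1$ holds, and let $\delta=e^{-3C_1n}$. On balls of
radius $2\delta$, the displacements over the $j$-th long interval and
the function $\ln\omega_s(Df_j)$ vary by $o(1)$. Take the function equal
to $2\omega_s(Df_j)$ on the $\delta$-neighborhood of $\Gamma^j(\eps)$
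and to zero elsewhere, and mollify it at scale $\delta$. We obtain $w_j$
with
$$
\mathbf 1_{\Gamma^j(\eps)}\,\omega_s(Df_j)\le w_j\le
4\cdot\mathbf 1_{\Gamma^j(2\eps)}\,\omega_s(Df_j),\qquad
\|w_j\|_{C^r}\le e^{Cn}.
$$
In particular,
\begin{equation}\label{TwoInt}
\int w_j\,dx\le4a_j,\qquad
\int\frac{w_j^2\,dx}{\omega_s(Df_j)}\le16a_j\le16a_j^2 .
\end{equation}
Outside $E_1$ put $w_j=0$. Let $\cL_ju=w_j\cdot(u\circ R_j\circ f_j)$
and $V(x)=\prod_jw_j(x^j)$, so that
$\cL_1\cdots\cL_Ju=V\cdot(u\circ\varphi_T)$.

{\it The norm of the product.} Condition on $\cG$, and assume $E_1$. The
operators $\cL_j$ are then independent. Take $\Theta=e^{C_2n}$, where
$C_2$ is a large constant. Lemma \ref{LmLY}, \eqref{PQ} and
\eqref{TwoInt} give $\tn{\cL_jQ}\le Cn\,a_j$. Insert $P+Q$ after each
factor of $\cL_1\cdots\cL_J$, and group the terms according to the first
and the last occurrence of $P$:
$$
\cL_1\cdots\cL_J=\cL_1Q\cdots\cL_JQ+\sum_{i\le l}
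(\cL_1Q\cdots\cL_{i-1}Q)\,\cN_{il}\,(\cL_{l+1}Q\cdots\cL_JQ).
$$
Here $\cN_{ii}=\cL_iP$, and $\cN_{il}=\cL_iP\cL_{i+1}\cdots\cL_lP$ for
$i<l$. The operators $\cL_j$ are positive, so \eqref{PQ} gives
$$
\|\cN_{il}u\|\le C\Theta^{2N}\sup w_i\ \|u\|
\int\cL_{i+1}\cdots\cL_l1\,dx .
$$
By \eqref{Avg} and \eqref{TwoInt},
$\tn{\cN_{il}}\le C^Je^{Cn}a_i\cdots a_l$. The three factors of each
term are independent. Removing the conditioning and using $n\le\eta T$,
we get for large $T$
\begin{equation}\label{NormV}
\tn{\cL_1\cdots\cL_J}\le(J^2+1)(Cn)^Je^{Cn}e^{(p+\eta)T}
\le e^{(p+C\eta)T}.
\end{equation}

{\it Normalization.} On $E_1$, \eqref{Tube} and \eqref{Submult} give
$\int V\,dx\ge Z_T(\eps_0)/\beta$. By \eqref{BigZ}, the event
$E=\{\int V\,dx\ge e^{(p-2\eta)T}\}$ has probability at least $1-5\eta$
for large $T$. Put $W=V/\int V$ on $E$, and $W=1$ otherwise. By
\eqref{NormV} and Lemma \ref{LmMix}, $\tn{\cM_W}\le e^{C\eta T}+C$.

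On $E$ every $x\in\supp W$ has $x^j\in\Gamma^j(2\eps)$ for all $j$.
Outside $E$ we have $\err(W,v)\le\Phi_T+T|v|$. By the Cauchy--Schwarz
inequality,
$$
\EXP\err(W,v)\le2\eps T+CJ+C\sqrt\eta\,T .
$$
Thus $W$ is a $(v,C\sqrt\eta)$-density, and $\eta$ was arbitrary.
\end{proof}

Next we add a period of mixing on both sides of a density.

\begin{lemma}\label{LmPad}
Let $v\in\cA_s$ and $0<\eps<1$. If there is a $(v,\eps)$-density of
sufficiently large length $T$, then there is a $(v,C\eps)$-density
$\tilde W$ of length $(1+6\eps/c_*)T$ with
$\tn{\cM_{\tilde W}-\Pi}\le e^{-\eps T}$.
\end{lemma}

\begin{proof}
Let $L=3\eps T/c_*$. Place the given density $W$ on $[L,L+T]$, and
regard $\tilde W=W\circ\varphi_L$ as a density of length $T+2L$. Then
$\cM_{\tilde W}=U'\cM_WU''$, where $U'$ and $U''$ are copies of $U_L$
and the three factors are independent. Since $\Pi\cM_W\Pi=\Pi$,
$$
\cM_{\tilde W}-\Pi=(U'-\Pi)\cM_WU''+\Pi\cM_W(U''-\Pi).
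$$
By Lemma \ref{LmMix} this has norm at most $Ce^{\eps T-c_*L}$. The two
added intervals increase the expected error by at most $CL$.
\end{proof}

\begin{proposition}\label{PrGlue}
The set $\cA_s$ is convex. If $v\in\cA_s$ and $\eps>0$, then
$(v,\eps)$-densities exist for all sufficiently large lengths.
\end{proposition}

\begin{proof}
Let $v=av'+(1-a)v''$ with $v',v''\in\cA_s$ and $0\le a\le1$, and let
$\eps<1/3$. By Lemma \ref{LmPad}, fix a $(v',C\eps)$-density and a
$(v'',C\eps)$-density whose operators are within $\eps^2$ of $\Pi$. We
take their lengths larger than $3/\eps$, and so large that
$\tn{U_t-\Pi}\le\eps^2$ for both lengths $t$.

Given a large $T$, fill $[0,T]$, up to a bounded remainder at the end,
with $K$ consecutive intervals of these two lengths. Let the first kind
occupy a total time $aT+O(1)$. Here bounded quantities may depend on the
two densities. Let $\cM_k$ be the operator of the density placed on the
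$k$-th interval, and let $U^k$ be composition with the flow over that
interval.

Define probability densities $u_k$ backwards, starting from $u_{K+1}=1$.
If $\int\cM_ku_{k+1}\ge1/2$, call step $k$ {\it successful} and put
$u_k=\cM_ku_{k+1}/\int\cM_ku_{k+1}$. Otherwise put $u_k=U^ku_{k+1}$.
Since $u_{k+1}$ is independent of the $k$-th interval,
$$
\EXP\|u_k\|\le2\EXP\|\cM_ku_{k+1}\|+\EXP\|U^ku_{k+1}\|
\le3+3\eps^2\,\EXP\|u_{k+1}\| .
$$
Hence $\EXP\|u_k\|\le6$ for all $k$. If step $k$ fails, then
$\|(\cM_k-\Pi)u_{k+1}\|>1/2$, which has probability at most $12\eps^2$.

Regard $W=u_1$ as a density of length $T$. By the Cauchy--Schwarz
inequality, failure on an interval of length $t$ adds at most $C\eps t$
to the expected error. So $\EXP\err(W,v)\le C\eps T+O(1)$.

Finally, consider the $2^K$ products obtained by choosing either $\cM_k$
or $U^k$ on each interval, with plain composition on the remainder. Each
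has norm at most $C2^K$. The operator $\cM_W$ is always one of these
products multiplied by a number not exceeding $2^K$. Therefore
$\tn{\cM_W}\le C8^K\le Ce^{\eps T}$. Thus $W$ is a $(v,C\eps)$-density
for every large $T$, which proves both assertions.
\end{proof}

\section{Construction of the measure with a prescribed velocity.}
\label{ScMes}

\begin{proposition}\label{PrLow}
Almost surely, for all $v\in\cA_s$ and all nonempty open $\Omega$,
$\HD(\bL_\theta(v)\cap\Omega)\ge N-s$.
\end{proposition}

\begin{proof}
Put $t_k=k(k-1)/2$, so that $[t_k,t_{k+1}]$ has length $k$. For each $i$
choose a finite $1/i$-net $\cD_i$ in $\cA_s$. By
Proposition \ref{PrGlue} and Lemma \ref{LmPad}, for fixed $i$ and all
large $k$ there are densities $W_{k,v}$, $v\in\cD_i$, on $[t_k,t_{k+1}]$
such that
\begin{equation}\label{Stage}
\sum_{v\in\cD_i}\tn{\cE_{k,v}}\le k^{-2},\qquad
\sum_{v\in\cD_i}\EXP\err(W_{k,v},v)\le k/i,
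\end{equation}
where $\cE_{k,v}=\cM_{W_{k,v}}-\Pi$. Choose $i=i(k)\to\infty$ so slowly
that \eqref{Stage} holds for all large $k$.

We shall work on the intersection of \eqref{Lip} with two events of
probability one, neither of which depends on the target velocity. First,
the variables $\xi_k=\max_{v\in\cD_{i(k)}}\err(W_{k,v},v)$ are
independent, with $\EXP\xi_k=o(k)$ and $\EXP\xi_k^2\le Ck^2$. Since
$\sum k^2/t_k^2<\infty$, Kolmogorov's strong law gives
\begin{equation}\label{SLLN}
\sum_{k<l}\xi_k=o(t_l)\quad\text{almost surely.}
\end{equation}
Second, let $\Upsilon_j$ be the sum of all the numbers
$$
\|\cE_{m,v_m}\cdots\cE_{l,v_l}1\|\quad\text{and}\quad
\|(U_{t_j}-\Pi)\,\cE_{j,v_j}\cdots\cE_{l,v_l}1\|,
$$
over $j\le m\le l$ for the first kind, over $l\ge j$ for the second, and
over all choices of $v_k\in\cD_{i(k)}$. By \eqref{Stage} and
independence,
$$
\EXP\Upsilon_j\le C\sum_{m\ge j}\sum_{l\ge m}\prod_{k=m}^lk^{-2}\to0 .
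$$
By Fatou's lemma $\liminf_j\Upsilon_j=0$ almost surely.

Fix such a realization, a velocity $v\in\cA_s$ and an open set $\Omega$,
which we regard as a subset of $\T^N$. Choose $v_k\in\cD_{i(k)}$ with
$v_k\to v$. For $l\ge j$ consider the nonnegative functions
$$
g_l=U_{t_j}\,(\Pi+\cE_{j,v_j})\cdots(\Pi+\cE_{l,v_l})\,1 .
$$
Write $U_{t_j}=\Pi+(U_{t_j}-\Pi)$ and expand the product. In each term
the factors $\Pi$ separate maximal runs of other factors. Since
$\Pi g=(\int g)1$ and $|\int g|\le\|g\|$, the norm of the term is at
most the product of the norms of these runs applied to $1$. Different
terms have different sets of runs, and $(U_{t_j}-\Pi)1=0$. Therefore
$$
\|g_l-1\|\le e^{\Upsilon_j}-1\qquad\text{for all }l\ge j.
$$
Take a smooth probability density $\psi$ supported in $\Omega$, and
choose $j$ with $(e^{\Upsilon_j}-1)\|\psi\|_{s/2}\le1/2$. The measures
$g_l\,dx$ have bounded mass. Let $\mu$ be a weak limit point. Then
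$\int\psi\,d\mu\ge1/2$, so $\mu(\Omega)>0$.

The energies $\cQ(g_l)$ of \eqref{Energy} are bounded. By lower
semicontinuity,
$$
\iint\operatorname{dist}(x,y)^{s-N}d\mu(x)\,d\mu(y)<\infty .
$$
Thus every Borel set of positive $\mu$-measure has dimension at least
$N-s$ \cite[Chapter 8]{M}. If $x\in\supp\mu$, then
$x_{t_k}\in\supp W_{k,v_k}$ for all $k\ge j$, and hence
$|x_{t_{k+1}}-x_{t_k}-kv_k|\le\xi_k$. By \eqref{SLLN} we have
$x_{t_l}/t_l\to v$, and by \eqref{Lip} we have $x_t/t\to v$. So
$\supp\mu\subset\bL_\theta(v)$.
\end{proof}

\section{Proofs of Theorems \ref{ThMain} and \ref{ThShape}.}\label{ScMain}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Let $s\in(0,N]$ be rational. Countably many of the balls
$\{v':|v'-v|<\eps_0\}$ given by Proposition \ref{PrUp} cover the set
$\{\sigma>s\}$. Hence almost surely $\cH^{N-s}(\bL_\theta(v))=0$ for all
$v$ with $\sigma(v)>s$. Taking all rational $s$, we get
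$\HD(\bL_\theta(v))\le N-\sigma(v)$ for $v\in\cV$, and
$\bL_\theta(v)=\emptyset$ for $v\notin\cV$.

For the lower bound, assume that Proposition \ref{PrLow} holds for all
rational $s\in(0,N-1]$. By Proposition \ref{PrDens} it suffices to find,
for each $v\in\cV$, such $s$ arbitrarily close to $\sigma(v)$ with
$p(v,s)\ge0$. If $\sigma(v)$ is a positive integer, take $s=\sigma(v)$.
If $\sigma(v)=0$, any $s$ will do by \eqref{Ends}. If
$k-1<\sigma(v)<k$, then $p(v,k-1)<0=p(v,\sigma(v))$, and by convexity
$p(v,s)\ge0$ on $[\sigma(v),k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThShape}]
(a) We have already seen that $\cV=\cV_{N-1}$. We claim that $\cV_s$ is
the union of $\cA_s$ and the sets $\cA_k$ with integer $k$, $1\le k<s$.
These sets lie in $\cV_s$ by Proposition \ref{PrLow} and
Theorem \ref{ThMain}. Conversely, let $\sigma(v)\le s$. By convexity of
the pressure between integers and by \eqref{Ends}, $p(v,s')\ge0$ for
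$s'=s$ or for some integer $1\le s'<s$. Then $v\in\cA_{s'}$ by
Proposition \ref{PrDens}. Each $\cA_{s'}$ is compact, and it is convex
by Proposition \ref{PrGlue}.

(b) Let $h(q)=\lim T^{-1}\max_xq\cdot\Delta_T(x)$, see
Lemma \ref{LmLD}. Every $v\in\cV$ is the velocity of some point, so
$q\cdot v\le h(q)$. Suppose that $h$ is differentiable at $q$, and let
$v=\nabla h(q)$. By Lemma \ref{LmLD}(a) and the last assertion of
Proposition \ref{PrUp}, $v\in\cV$. Since $h$ is homogeneous,
$q\cdot v=h(q)$. Such $q$ are dense, so $h$ is the support function of
$\conv\cV$.

The support function of $t^{-1}\varphi_t(\Omega)$ at $q$ is at most
$h(q)+o(1)$. It is also at least $h(q)-o(1)$, because $\Omega$ contains
points of every velocity in $\cV$. This proves (b).

(c) Convexity follows from (a). Under the assumptions of \cite{DKK2} we
have $\bar v=0$, so that $h\ge0$ by Jensen's inequality. Then the
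support function of $t^{-1}\bigcup_{t'\le t}\varphi_{t'}(\Omega)$ also
tends to $h$. By \cite{DKK2} these sets converge to the compact convex
set $\mathbb B$. Hence $\mathbb B=\cV$.
\end{proof}

\section{Proof of Theorem \ref{ThSlow}.}\label{ScSlow}

\subsection{The corrector.}
The function $(X_0+\frac12\sum_{k\ge1}X_k^2)\,x$ is periodic and has
mean $\bar v$, since the fields are divergence free. By (F2) there is a
smooth map $\Psi:\R^N\to\R^N$, with $\Psi(x)-x$ periodic, such that
$(X_0+\frac12\sum_{k\ge1}X_k^2)\Psi=\bar v$. The periodic fields
$Y_k=X_k\Psi-\bar X_k$, $k\ge1$, have zero mean. By It\^o's formula,
$$
M_t(x):=\Psi(x_t)-\Psi(x)-t\bar v-\sum_{k\ge1}\bar X_k\theta_k(t)
=\sum_{k\ge1}\int_0^tY_k(x_{t'})\,d\theta_k(t').
$$
Thus $M_t=\Delta_t-t\bar v+O(1+|\theta(t)|)$ uniformly in $x$. By
exponential mixing, $\Sigma=\sum_k\int Y_kY_k^{\top}dx$ and
\begin{equation}\label{Var}
\big|\EXP(q\cdot M_n(x))^2-n\,\Sigma q\cdot q\big|\le C|q|^2 .
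\end{equation}
If $\Sigma q\cdot q=0$, then each $X_k(q\cdot\Psi)$, $k\ge1$, is
constant. So the fields in (B) annihilate
$q\cdot\Psi(x)-q\cdot\Psi(y)$. By (B) the function $q\cdot\Psi$ is
constant, whence $q=0$. Therefore $\Sigma$ is positive definite. We put
$I(v)=\frac12\Sigma^{-1}(v-\bar v)\cdot(v-\bar v)$.

\subsection{Upper bound for $\sigma$.}
Let $\Lambda(q)=\lim T^{-1}\ln\int e^{q\cdot\Delta_T}dx$, see
Lemma \ref{LmLD}.

\begin{lemma}\label{LmFree}
$\Lambda(q)=\bar v\cdot q+\frac12\Sigma q\cdot q+o(|q|^2)$ as $q\to0$.
\end{lemma}

\begin{proof}
We use the norm $\|\cdot\|$ with $s=1$. Fix a large $n$ and let
$|q|\le1$. Let $g_k$ be the density of the image under $\varphi_{kn}$ of
the probability measure proportional to $e^{q\cdot M_{kn}}dx$. Below,
$\varphi_t$ and $M_t$ refer to the flow started at time $kn$, which is
independent of $g_k$. Then
$$
g_{k+1}=(wg_k)\circ\varphi_n^{-1},\qquad
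w=e^{q\cdot M_n}\Big/\int e^{q\cdot M_n}g_k\,dx .
$$
By (F1), $\|w-1\|_{C^r}\le|q|\,\Xi$, where $\Xi$ is independent of $g_k$
and has all moments. By \eqref{Crude} and Lemma \ref{LmMix},
$$
\EXP\|g_{k+1}\|\le1+\big(Ce^{-c_*n}+C(n)|q|\big)\EXP\|g_k\|.
$$
So $\EXP\|g_k\|\le2$ for all $k$, if $n$ is large and $|q|\le q_0(n)$.

The increment of $\ln\int e^{q\cdot M_T}dx$ from $T=kn$ to $T=(k+1)n$ is
$$
\ln\int e^{q\cdot M_n}g_k\,dx
=m_1+\tfrac12(m_2-m_1^2)+O\big(|q|^3\max|M_n|^3\big),
$$
where $m_i=\int(q\cdot M_n)^ig_k\,dx$. We have $\EXP m_1=0$, and
$\EXP m_2=n\Sigma q\cdot q+O(|q|^2)$ by \eqref{Var}. By the It\^o
isometry,
$$
\EXP m_1^2=\sum_j\int_0^n\EXP\Big(\int q\cdot Y_j\,
(g_k\circ\varphi_t^{-1})\,dx\Big)^2dt .
$$
Since $Y_j$ is smooth with zero mean, the inner integral is at most
$C|q|\min(1,\|g_k\circ\varphi_t^{-1}-1\|)$ in absolute value. By
Lemma \ref{LmMix}, $\EXP m_1^2\le C|q|^2$ with $C$ independent of $n$.
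Summing over $k$ we obtain
$$
\big|\Lambda(q)-\bar v\cdot q-\tfrac12\Sigma q\cdot q\big|
\le C|q|^2/n+C(n)|q|^3 .
$$
Let $q\to0$ and then $n\to\infty$.
\end{proof}

The function $\Lambda$ is convex. At almost every $q$ it has a gradient
$v_q$, and Lemma \ref{LmFree} with convexity gives
\begin{equation}\label{Grad}
v_q=\bar v+\Sigma q+o(|q|),\qquad
q\cdot v_q-\Lambda(q)=\tfrac12\Sigma q\cdot q+o(|q|^2).
\end{equation}
Fix a small $\eta>0$. For $s\le1$ and $\tau=s(1-\eta)/\eta$, H\"older's
inequality bounds the volume of $\Gamma_T$:
$$
|\Gamma_T(v_q,\eps)|\le Z_T(v_q,s,\eps)^{1-\eta}
\Big(\int\|D\varphi_T\|^{-\tau}dx\Big)^\eta .
$$
Let $s$ be small. By (F4), with probability tending to one the last
factor is at most $e^{-(1-2\eta)\lambda_1sT}$. By Lemma \ref{LmLD}(b) it
follows that $p(v_q,s)\ge0$ whenever
$q\cdot v_q-\Lambda(q)\le(1-2\eta)\lambda_1s$.

So for small $s$ the set $\cV_s$ contains $v_q$ for almost every $q$
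with $\frac12\Sigma q\cdot q\le(1-3\eta)\lambda_1s$. This set is compact
and convex by Theorem \ref{ThShape}(a). By \eqref{Grad} it therefore
contains the ellipsoid $\{I\le(1-4\eta)\lambda_1s\}$ for all small $s$.
Hence $\cV$ is a neighborhood of $\bar v$, $\sigma(\bar v)=0$, and
\begin{equation}\label{SigmaUp}
\sigma(v)\le(1+o(1))\,I(v)/\lambda_1\quad\text{as }v\to\bar v .
\end{equation}

\subsection{Lower bound for $\sigma$.}
Fix a small $\eta>0$, and let
$$
\mathbf S(q)=\Big\{x:\ \limsup_{t\to\infty}q\cdot(x_t/t-\bar v)
>\Sigma q\cdot q\Big\}.
$$
We claim that for every sufficiently small $q\ne0$, almost surely
\begin{equation}\label{Half}
\HD(\mathbf S(q))\le N-
\frac{(\frac12-\eta)\,\Sigma q\cdot q}{\lambda_1+2\eta}.
\end{equation}

By (F4) and (F1) we can choose a large $n$ and then $\delta<1$ so that
$\ell(x)=\ln\sup_{|y-x|\le\delta}\|D\varphi_n(y)\|\ge0$ satisfies
$\sup_x\EXP\ell(x)\le(\lambda_1+\eta)n$. Let $T=Kn$ with $K$ an integer.
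Call $x$ {\it regular} if the sum of $\ell$ along its trajectory, over
$K$ successive intervals of length $n$, is at most $(\lambda_1+2\eta)T$.
By the Markov property and Chernoff's bound, a given point fails to be
regular with probability at most $e^{-c(\eta)T}$. If $x$ is regular,
then by induction the ball of radius
$\rho_K=\delta e^{-(\lambda_1+2\eta)T}$ around $x$ is mapped by
$\varphi_T$ into a ball of radius $\delta$. So $M_T$ varies on it by at
most $C$.

By \eqref{Var} and Taylor's formula, for large $n$ and small $q$ we have
$\sup_x\EXP e^{q\cdot M_n(x)}\le e^{(1/2+\eta)n\Sigma q\cdot q}$. By the
Markov property,
$$
\PROB\{q\cdot M_T(x)\ge T\,\Sigma q\cdot q-C\}
\le C'e^{-(1/2-\eta)T\Sigma q\cdot q}.
$$
Cover $\T^N$ by $C(\delta)e^{N(\lambda_1+2\eta)T}$ nonrandom balls of
radius $\rho_K$. Mark a ball if it contains a point with
$q\cdot M_T\ge T\Sigma q\cdot q$. Then its center either is not regular
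or satisfies the last displayed event. If $\Sigma q\cdot q\le c(\eta)$,
a ball is thus marked with probability at most
$Ce^{-(1/2-\eta)T\Sigma q\cdot q}$. By \eqref{Lip}, every point of
$\mathbf S(q)$ lies in a marked ball for infinitely many $K$. For any
exponent larger than the right side of \eqref{Half}, the sum of the
corresponding powers of the radii of all marked balls has finite
expectation. This proves \eqref{Half}.

If $v\ne\bar v$, then $\bL_\theta(v)\subset\mathbf S(q)$ for some small
$q\neq0$, so $\sigma(v)>0$ by Theorem \ref{ThMain}. For $v$ close to
$\bar v$ we may take $q=(1-\eta)\Sigma^{-1}(v-\bar v)$, for which
$\Sigma q\cdot q=2(1-\eta)^2I(v)$. Since $\eta$ is arbitrary, this and
\eqref{SigmaUp} prove (a).

In (b), the lower bound on the dimension follows from
Theorem \ref{ThMain} and (a), with $v$ a top eigenvector of $\Sigma$ of
length $a$. For the upper bound it suffices, by monotonicity, to
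consider rational $a$. There is a finite set of unit vectors $e$ such
that $\limsup|x_t|/t\ge a$ implies $\limsup e\cdot x_t/t>(1-\eta)a$ for
one of them. Then $x\in\mathbf S(q)$ with
$q=(1-\eta)a\,e/(\Sigma e\cdot e)$, and
$\Sigma q\cdot q\ge(1-\eta)^2a^2/\|\Sigma\|$. Now apply \eqref{Half}.
\qed

\appendix
\section{Auxiliary estimates.}

\begin{lemma}\label{LmKer}
Let $0<\tau\le N$ and $D\ge1$. Suppose that
$b\in C^{3N+1}(\T^N\times S^{N-1}\times[0,\infty))$ vanishes when its
last argument is at least $D$. Then
$$
\Big|\int_{\T^N}\!\int_{\R^N}|z|^{\tau-N}
b\Big(y,\frac z{|z|},|z|\Big)u(y)u(y+z)\,dz\,dy\Big|
\le CD^N\|b\|_{C^{3N+1}}\|u\|^2_{-\tau/2}.
$$
\end{lemma}

\begin{proof}
Assume that $\|b\|_{C^{3N+1}}=1$. Let $\hat k(m,\xi)$ be the Fourier
transform of the kernel in $(y,z)$. Split the kernel smoothly into
pieces with $|z|\asymp2^{-j}$, $j\ge0$, and a piece with $|z|\ge1/2$.
Integrating by parts $2N$ times in $y$ and $N+1$ times in $z$, we get
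$$
|\hat k(m,\xi)|\le CD^N\langle m\rangle^{-2N}
\sum_{j\ge0}\frac{2^{-j\tau}}{(1+2^{-j}|\xi|)^{N+1}}
\le CD^N\langle m\rangle^{-2N}\langle\xi\rangle^{-\tau}.
$$
The integral in the lemma equals
$\sum_{m,l}\hat k(-m-l,-l)\,\hat u(m)\hat u(l)$. We have
$\langle l\rangle^{-\tau}\le C\langle l\rangle^{-\tau/2}
\langle m\rangle^{-\tau/2}\langle m+l\rangle^{\tau/2}$, and
$\sum_m\langle m\rangle^{\tau/2-2N}<\infty$. Young's inequality
completes the proof.
\end{proof}

The next estimate is a form of Falconer's lemma \cite{F} in which
integer values of $s$ are allowed.

\begin{lemma}\label{LmSing}
For $A\in SL_N(\R)$ and $0<s<N$,
$$
\int_{S^{N-1}}|A^{-1}e|^{s-N}de\le C\,\frac{\ln(2+\|A\|)}{\omega_s(A)}.
$$
\end{lemma}

\begin{proof}
Let $k=\lceil s\rceil$. The cone over $\{e:|A^{-1}e|\le\rho\}$ lies in
the set $\{|z|\le1,\ |A^{-1}z|\le\rho\}$, whose volume is at most
$$
C\prod_i\min(1,\rho\alpha_i)\le
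C\rho^{N-s}\alpha_k^{k-s}\alpha_{k+1}\cdots\alpha_N
=C\rho^{N-s}/\omega_s(A).
$$
Hence each dyadic range of values of $|A^{-1}e|$ contributes at most
$C/\omega_s(A)$. Since $\|A\|^{-1}\le|A^{-1}e|\le\|A\|^{N-1}$, there are
at most $C\ln(2+\|A\|)$ such ranges.
\end{proof}

The last lemma is the usual change of measure argument of large
deviation theory, applied to a fixed realization of the flow.

\begin{lemma}\label{LmLD}
The limits
$$
h(q)=\lim_{T\to\infty}\frac1T\max_xq\cdot\Delta_T(x),\qquad
\Lambda(q)=\lim_{T\to\infty}\frac1T\ln\int e^{q\cdot\Delta_T}dx
$$
exist in $L^1$, the first also almost surely. They are finite nonrandom
convex functions. Let $\eps>0$.

{\rm(a)} If $v=\nabla h(q)$ exists, then
$\PROB\{\Gamma_T(v,\eps)\ne\emptyset\}\to1$.

{\rm(b)} If $v=\nabla\Lambda(q)$ exists, then with probability tending
to one
$$
|\Gamma_T(v,\eps)|\ge
\exp\big(T\,[\Lambda(q)-q\cdot v-(|q|+1)\eps]\big).
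$$
\end{lemma}

\begin{proof}
For $h$ we use Kingman's subadditive ergodic theorem and \eqref{Lip}.
Put $l_T=\ln\int e^{q\cdot\Delta_T}dx$, so that $|l_T|\le|q|\Phi_T$. Fix
$n\ge1$ and let $J=\lfloor T/(n+1)\rfloor$. By \eqref{Avg}, $l_T$ is at
most a sum of $J$ independent copies of $l_n$ plus a nonnegative term
with expectation at most $C(q)(J+n)$. By the law of large numbers,
$$
\limsup_{T\to\infty}\EXP\Big(\frac{l_T}T-\frac{\EXP l_n}{n+1}\Big)^+
\le\frac{C(q)}n .
$$
Let $n\to\infty$ along a sequence realizing
$\Lambda(q):=\liminf\EXP l_n/n$. We get $\EXP(l_T/T-\Lambda(q))^+\to0$,
and hence convergence in $L^1$. Convexity is inherited by the limits.

We prove (b). By \eqref{Lip}, with probability tending to one the
complement of $\Gamma_T(v,\eps)$ is covered by a fixed finite number of
sets
$$
S=\{x:\ e\cdot(\Delta_{aT}(x)-aTv)>\eps'T\}.
$$
Here $0<a\le1$, $\pm e$ is a coordinate vector, and $\eps'=\eps/2N$. For
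$\kappa>0$, on $S$ we have
$$
q\cdot\Delta_T\le(q+\kappa e)\cdot\Delta_{aT}
+q\cdot(\Delta_T-\Delta_{aT})-\kappa T(a\,e\cdot v+\eps').
$$
Apply \eqref{Avg} with the long intervals $[0,aT-1]$ and $[aT,T-1]$,
omitting the second if $a=1$. Up to an error tending to zero in
probability,
$$
\frac1T\ln\int_Se^{q\cdot\Delta_T}dx\le
a\Lambda(q+\kappa e)+(1-a)\Lambda(q)-\kappa(a\,e\cdot v+\eps').
$$
The right side equals $\Lambda(q)-\kappa\eps'+o(\kappa)$, which is less
than $\Lambda(q)$ for small $\kappa$. So with probability tending to one
$\Gamma_T(v,\eps)$ carries at least half of
$\int e^{q\cdot\Delta_T}dx$. On this set
$q\cdot\Delta_T\le T(q\cdot v+|q|\eps)$, which gives (b).

For (a) we repeat the argument with maxima in place of logarithms of
integrals, and with subadditivity in place of \eqref{Avg}. It shows that
with probability tending to one the maximum of $q\cdot\Delta_T$ is not
attained in any of the sets $S$. It is therefore attained in
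$\Gamma_T(v,\eps)$.
\end{proof}

\end{document}
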